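\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A jump in the maximum degree of induced subgraphs\\ of the ternary Hamming graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The ternary Hamming graph of dimension $n$ has an $n$-regular induced subgraph on two thirds of its vertices. In this paper we show that every induced subgraph with one more vertex has maximum degree at least $n+c\log n$, while $n+\lceil\sqrt n\rceil$ can be achieved. This proves a conjecture of Popova and gives a ternary analogue of the theorem of Chung, F\"uredi, Graham and Seymour on the hypercube. We also show that at every vertex density strictly between $2/3$ and $3/4$, the least possible maximum degree exceeds the least possible average degree by an amount linear in $n$. This disproves a second conjecture of Popova.
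\end{abstract}

\section{Introduction}

The \emph{ternary Hamming graph} $H_n$ has vertex set $\Z_3^n$, and its edges join the words at Hamming distance one. It is the $n$th Cartesian power of a triangle and it is $2n$-regular. For $1\le M\le 3^n$, let $\Delta_n(M)$ be the least maximum degree, and $a_n(M)$ the least average degree, of an induced subgraph of $H_n$ with $M$ vertices.

The corresponding problem for the hypercube was first studied by Chung, F\"uredi, Graham and Seymour~\cite{CFGS}. Half of the vertices of the $n$-cube form an independent set. They proved that any larger set induces a vertex of degree $\Omega(\log n)$, and they constructed a larger set with maximum degree $\lceil\sqrt n\rceil$. Thirty years later Huang~\cite{Huang} showed that their construction is optimal, and so proved the sensitivity conjecture.

In $H_n$ there is no such jump at the independence number $3^{n-1}$. Dong~\cite{Dong} extended the construction of~\cite{CFGS} to all Hamming graphs, and in fact $\Delta_n(3^{n-1}+1)=1$, see Garc\'{\i}a-Marco and Knauer~\cite{GK} and Tandya~\cite{Tandya}. Potechin and Tsang~\cite{PT} showed that even $\Delta_n(3^{n-1}+18)=1$ for $n\ge 6$.

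Popova~\cite{Popova} considered all values of $M$. She determined $a_n(M)$, showing in particular that
\begin{equation}\label{eq:average}
a_n(\alpha 3^n)=(4-2/\alpha)\,n\qquad\text{for }\alpha\ge 2/3 .
\end{equation}
The complement of a maximum independent set is $n$-regular, so $\Delta_n(2\cdot3^{n-1})=n$. She also proved that $\Delta_n(\alpha3^n)$ and $a_n(\alpha 3^n)$ agree asymptotically for infinitely many densities $\alpha$, and that for tensor powers of a triangle the least maximum degree jumps at the densities $1/3$ and $2/3$. For $H_n$ she made two conjectures. The first is that $\Delta_n(\alpha3^n)=a_n(\alpha 3^n)+o(n)$ for every fixed $\alpha$. The second is that $\Delta_n$ has a jump at $2\cdot 3^{n-1}$ whose size is unbounded but $o(n)$. The only general lower bound on $\Delta_n$ in~\cite{Popova} is the average degree, which gives $\Delta_n(2\cdot3^{n-1}+1)\ge n+1$.

We prove the second conjecture and disprove the first.

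\begin{theorem}\label{thm:jump}
There is a constant $c>0$ such that for every $n\ge 1$,
\[
n+c\log n\le \Delta_n(2\cdot 3^{n-1}+1)\le n+\lceil\sqrt n\rceil .
\]
\end{theorem}

\begin{theorem}\label{thm:gap}
If $M=\alpha3^n$ with $\alpha\ge 2/3$, then $\Delta_n(M)\ge n\sqrt{8-14/(3\alpha)}$.
\end{theorem}

The coefficient of $n$ in Theorem~\ref{thm:gap} is larger than the one in~\eqref{eq:average} for all $2/3<\alpha<3/4$, because
\[
8-\frac{14}{3\alpha}-\Big(4-\frac2\alpha\Big)^2=\frac{2(3\alpha-2)(3-4\alpha)}{3\alpha^2}.
\]

The lower bound in Theorem~\ref{thm:jump} has the same outline as the arguments of~\cite{CFGS} and of Simon~\cite{Simon}: defects are rare in some direction, but a nonempty set of defects cannot be too sparse. In the hypercube the second step is an isoperimetric inequality, since on average nearly all neighbours of a defect are defects. This fails in $H_n$. Moreover, defects of opposite signs can cancel at a vertex, so a bound on its degree does not bound the number of defects there. We replace isoperimetry by a fractional packing of planes, which shows that a suitable set of defects is almost evenly distributed along some coordinate.

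In Section~\ref{sec:lines} we express degrees in terms of lines and prove a general inequality for line sums. Section~\ref{sec:gap} contains the short proof of Theorem~\ref{thm:gap}. The main part of the work is the density bound in Section~\ref{sec:density}, from which we deduce Theorem~\ref{thm:jump} in Section~\ref{sec:jump}. All implied constants are absolute.

\section{Lines and planes}\label{sec:lines}

A \emph{face} of $\Z_3^m$ is a set obtained by fixing some coordinates. The free coordinates are its \emph{directions} and their number is its \emph{dimension}. \emph{Lines} and \emph{planes} are faces of dimension one and two. A plane contains six lines, three rows and three columns, and every line lies in $m-1$ planes.

Let $F\subseteq \Z_3^n$ and let $A$ be its complement. For a line $\ell$ and a vertex $v$ put
\[
e(\ell)=|A\cap\ell|-1,\qquad h(v)=\sum_{\ell\ni v}e(\ell).
\]
A vertex $v\in F$ has $n-h(v)$ neighbours in $F$, and a vertex $v\in A$ has $h(v)$ neighbours in $A$. So for $j\ge0$,
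\begin{equation}\label{eq:degree}
H_n[F]\text{ has maximum degree at most }n+j\quad\Longleftrightarrow\quad h(v)\ge -j\text{ for all }v .
\end{equation}

This condition bounds sums over lines from one side only. The next lemma shows that for a function with values in $\{-1,0,1,2\}$ and a nonpositive total, such a bound forces most line sums to vanish, even on the lines that meet the support.

\begin{lemma}\label{lem:onesided}
Let $D:\Z_3^m\to\{-1,0,1,2\}$ have support $X$ and satisfy $\sum_z D(z)\le0$. Put $s(\ell)=\sum_{z\in\ell}D(z)$ and $S(z)=\sum_{\ell\ni z}s(\ell)$. If $1\le J\le m/100$ and $S(z)\ge -J$ for all $z$, then
\[
Q:=\sum_\ell s(\ell)^2=O(J|X|).
\]
\end{lemma}

\begin{proof}
If three numbers from $\{-1,0,1,2\}$ have sum $\sigma$, and exactly $\nu$ of them equal $-1$, then
\begin{equation}\label{eq:three}
(1-\nu)\,\sigma\ge 0 .
\end{equation}
Let $N=D^{-1}(-1)$. Call a line $\ell$ \emph{regular} if $|N\cap \ell|=1$ or $s(\ell)=0$. We have
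\[
\sum_\ell\big(1-|N\cap\ell|\big)s(\ell)=m\sum_zD(z)-\sum_{z\in N}S(z)\le J|X|,
\]
so by~\eqref{eq:three} at most $J|X|$ lines are irregular. Note that a regular line with a point outside $X$ has $s(\ell)\in\{-1,0,1\}$.

Let $\eta=10^{-4}$ and $W_0=X$. Obtain $W_{k+1}$ from $W_k$ by adding all points with at least $\eta m$ neighbours in $W_k$. Then $|W_{k+1}|\le(1+2/\eta)|W_k|$. A \emph{flag} is a pair $(z,\ell)$ with $z\in\ell$, and it is \emph{negative} if $s(\ell)<0$. There are at most $3Q$ negative flags. Hence for some $k<1/\eta$ at most $3\eta Q$ of them have $z\in W_{k+1}\setminus W_k$. Put $W=W_k$, so that $|W|=O(|X|)$, and call a flag \emph{outer} if $z\notin W$. Since $\sum_zS(z)=3m\sum_zD(z)\le0$,
\begin{equation}\label{eq:Q}
Q=\sum_{z\in W}D(z)S(z)=\sum_{z\in W}(D(z)-2)S(z)+2\sum_{z\in W}S(z)\le 3J|W|-2\sum_{z\notin W}S(z).
\end{equation}

To bound the last sum we use~\eqref{eq:three} a second time. A \emph{frame} consists of a line $b$ and a direction $t$ different from that of $b$. Its three flags are the points of $b$ together with their lines in direction $t$. Every flag belongs to $m-1$ frames. For a frame, let $\sigma$ be the sum of $s(\ell)$ over its three flags, let $\sigma'$ be the same sum over its outer flags, and let $\nu$ be the number of its negative outer flags. We always have $\sigma'\ge-9$ and $\nu\sigma\le54$. Furthermore, $\sigma'\ge\nu\sigma$ if $\nu=0$. By~\eqref{eq:three} the same holds if $b$ is disjoint from $W$ and the lines of all three flags are regular.

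We count the remaining frames. At most $3Jm|X|$ frames have a flag with an irregular line. A point outside $W_{k+1}$ lies on fewer than $\eta m$ lines that meet $W$. Therefore at most $3\eta Q\cdot m+3Q\cdot\eta m$ frames have $\nu\ge1$ and $b\cap W\ne\emptyset$.

For a negative flag $(z,\ell)$, the sum of $\sigma$ over the frames containing it is $\sum_{x\in\ell}S(x)-3s(\ell)\ge-3J$. Summing $\sigma'$ over all frames, we obtain
\[
(m-1)\sum_{z\notin W}S(z)\ge-9JQ-63m\big(6\eta Q+3J|X|\big).
\]
As $m\ge 100J\ge100$, this gives $-\sum_{z\notin W}S(z)\le Q/4+O(J|X|)$. The lemma now follows from~\eqref{eq:Q}.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

We estimate a second moment in two ways, once at the vertices and once by averaging over planes. This is a flag algebra computation in the sense of Razborov~\cite{Razborov}, of the kind used for the hypercube by Baber~\cite{Baber} and by Balogh, Hu, Lidick\'y and Liu~\cite{BHLL}, and it is small enough to do by hand.

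Let $|F|=\alpha3^n$, let $H_n[F]$ have maximum degree $(1+\eps)n$, and put $\delta=3\alpha-2\ge0$. Choose a vertex $v$ uniformly at random. Let $e_t$ be the value of $e$ on the line through $v$ in direction $t$, and let $x=h(v)/n$ be the average of the $e_t$. Then $\E x=\E e_t=-\delta$.

Since $e_t$ is an integer, $\E e_t^2\ge\delta$. For $t\ne t'$ let $\Pi$ be the plane through $v$ with directions $t$ and $t'$, and let $\sigma=|A\cap\Pi|-3$. Given $\Pi$, the variables $e_t$ and $e_{t'}$ are independent with mean $\sigma/3$. As $\sigma$ is an integer,
\[
\E e_te_{t'}=\E\sigma^2/9\ge-\E\sigma/9=\delta/3 .
\]
Hence $\E x^2\ge\delta/3$.

On $F$ we have $-\eps\le x\le1$, so $x^2\le(1-\eps)x+\eps$. On $A$ we have $0\le x\le 2$, so $x^2\le2x$. Let $a=\E[x\mathbf 1_A]$. Then $\E[x\mathbf 1_F]=-\delta-a\ge-\eps\alpha$, that is, $a\le\eps\alpha-\delta$. Therefore
\[
\E x^2\le(1-\eps)(-\delta-a)+\eps\alpha+2a=(1+\eps)a+\eps\alpha-(1-\eps)\delta\le\alpha\eps(2+\eps)-2\delta .
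\]
The two estimates give $(1+\eps)^2\ge1+7\delta/(3\alpha)=8-14/(3\alpha)$. \qed

\section{A density bound for three sets}\label{sec:density}

Throughout this section $A_0,A_1,A_2$ are subsets of $\Z_3^m$. Let $X$ be the set of points that do not lie in exactly one of them, and let $Y=A_0\cap A_1\subseteq X$. A line is \emph{good} if it meets each $A_a$ in exactly one point. An edge of $H_m$ is a \emph{conflict} if some $A_a$ contains both its ends. We are given a set $\cE$ of \emph{exceptional} lines and a number $K\ge1$ with the following two properties, where a conflict is \emph{ordinary} if its line is not exceptional.
\begin{itemize}
\item[(A)] Every line that meets $X$ is good or exceptional.
\item[(B)] Every point is incident with at most $K$ ordinary conflicts.
\end{itemize}
Both properties are inherited by faces. Put $\beta=K|X|+|\cE|$. Our goal is the following bound, in which the density of $Y$ does not depend on $m$.

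\begin{lemma}\label{lem:density}
If $Y\ne\emptyset$ and $\beta\le B|Y|$, then $|Y|\ge e^{-O(B)}3^m$.
\end{lemma}

A plane is \emph{Latin} if its six lines are good. Two facts follow by counting the points of the sets $A_a$. A good line that meets $X$ has at least two points in $X$, and a plane with five good lines is Latin.

Call a plane \emph{spoiled} if it contains an exceptional line, or if it meets $X$ and is not Latin. Call a line \emph{unstable} if it is exceptional or lies in at least $m/20$ spoiled planes. Let $u(x)$ be the number of unstable lines through a point $x$.

\begin{lemma}\label{lem:unstable}
$\sum_x u(x)=O(\beta)$.
\end{lemma}

\begin{proof}
At most $m|\cE|$ planes contain an exceptional line. Consider any other spoiled plane. It meets $X$, so by (A) at least two of its rows and at least two of its columns meet $X$. It has a line, say a row, that is not good. This row is disjoint from $X$, hence it contains a conflict. The conflict is ordinary, and one of its ends lies on a column that meets $X$. The column and the conflict determine the plane, and by (B) they can be chosen in at most $m|X|\cdot 3K$ ways. So there are at most $3m\beta$ spoiled planes, and at most $|\cE|+360\beta$ unstable lines.
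\end{proof}

A \emph{spine} is a good line that meets $Y$. Its unique point in $Y$ is its \emph{head}. The other two points lie outside $A_0\cup A_1$ and are its \emph{feet}. A plane is \emph{perfect} if it is Latin and has three points in $Y$. All six lines of a perfect plane are spines. A Latin plane with two points in $Y$ is perfect, because two permutations of $\Z_3$ that agree twice are equal.

Let $\gamma(\ell)$ be the number of perfect planes containing a spine $\ell$, and let $d(y)$ be the number of spines with foot $y$. Each perfect plane containing $\ell$ has a second spine through each foot of $\ell$, so
\begin{equation}\label{eq:gamma}
\gamma(\ell)+1\le d(y)\quad\text{for both feet $y$ of $\ell$.}
\end{equation}

The next two lemmas produce perfect planes, first from spines with a common foot and then from spines with a common head.

\begin{lemma}\label{lem:foot}
Let $\ell\ne\ell'$ be spines with a common foot $y$ and with heads $z$ and $z'$. Let $y'$ be the other foot of $\ell$. If the plane spanned by $\ell$ and $\ell'$ is not perfect, then at least one of the following holds:
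\begin{itemize}
\item[(a)] the line through $z$ parallel to $\ell'$ is exceptional;
\item[(b)] the line through $z'$ parallel to $\ell$ is exceptional;
\item[(c)] the line through $y'$ parallel to $\ell'$ is exceptional or contains a conflict incident with $y'$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that none holds. By (A), the lines in (a) and (b) are spines. The line in (c) contains $y'$ and a foot of the line in (b). These two points lie outside $A_0\cup A_1$, and they do not both lie in $A_2$ because they do not form a conflict. So one of them is in $X$, and the line in (c) is good. The plane thus has five good lines and two points in $Y$, so it is perfect.
\end{proof}

For given $\ell$ and $y$, at most $u(z)$ spines $\ell'$ satisfy (a), and at most $u(y')+K$ satisfy (c).

\begin{lemma}\label{lem:head}
Let $m\ge12$, and let $\ell_2$ be a spine with head $z$ and $\gamma(\ell_2)\le m/10$. There are at most $27K$ spines $\ell_1\neq\ell_2$ with head $z$ and $\gamma(\ell_1)\le m/10$ such that the plane $\Pi$ spanned by $\ell_1$ and $\ell_2$ is not perfect and contains no unstable line.
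\end{lemma}

\begin{proof}
Fix such a spine $\ell_1$. Call a direction $t$, different from those of $\Pi$, \emph{suitable} if none of the six planes spanned by $t$ and a line of $\Pi$ is spoiled, and neither $\ell_1$ nor $\ell_2$ spans a perfect plane with $t$. The number of suitable directions is at least $m-2-6m/20-2m/10\ge m/3$.

We claim that for every suitable $t$, some point of the plane spanned by $\ell_2$ and $t$ is incident with an ordinary conflict parallel to $\ell_1$. This proves the lemma. Indeed, by (B) there are at most $9Km$ pairs consisting of a plane containing $\ell_2$ and an ordinary conflict incident with that plane, and each $\ell_1$ accounts for at least $m/3$ pairs of its own.

Suppose that the claim fails for $t$. Use coordinates $(x_1,x_2,x_3)$ on the face spanned by $\ell_1$, $\ell_2$ and $t$, with $z=(0,0,0)$. Each of $\ell_1,\ell_2$ has a second point in $X$, so we may assume that $(1,0,0),(0,1,0)\in X$. The four planes $x_1=0$, $x_1=1$, $x_2=0$ and $x_2=1$ meet $X$ and are not spoiled, hence they are Latin. So for $a\in\{0,1\}$ and $(x_1,x_2)\ne(2,2)$ there is a unique value $x_3=g_a(x_1,x_2)$ with $(x_1,x_2,x_3)\in A_a$. Note that $g_a(0,0)=0$.

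The maps $g_a(0,\cdot)$ and $g_a(1,\cdot)$ are permutations of $\Z_3$, hence affine. They differ at $0$ and at $1$ because the planes $x_2=0$ and $x_2=1$ are Latin. They also differ at $2$. Otherwise there is a conflict parallel to $\ell_1$ with an end in the plane $x_1=0$, and it is ordinary because the plane $x_2=2$ is not spoiled. Affine maps that differ everywhere have the same slope. Using the planes $x_2=0$ and $x_2=1$ once more, we get
\[
g_a(x_1,x_2)=\lambda_ax_1+\mu_ax_2\qquad\text{with }\lambda_a,\mu_a\in\{1,-1\}.
\]
The planes $x_2=0$ and $x_1=0$ are not perfect, so $\lambda_1=-\lambda_0$ and $\mu_1=-\mu_0$. With $b=-\lambda_0\mu_0\neq 0$, it follows that $z'=(1,b,0)$ lies in $Y\cap\Pi$.

No line of $\Pi$ is exceptional. Thus the line through $z'$ parallel to $\ell_1$ is a spine, and it shares the foot $(0,b,0)$ with $\ell_2$. Apply Lemma~\ref{lem:foot} with $\ell=\ell_2$. As $\Pi$ is not perfect, there is an ordinary conflict parallel to $\ell_1$ at the other foot of $\ell_2$. This contradicts the choice of $t$.
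\end{proof}

Combining the two lemmas, we show that few spines lie in few perfect planes.

\begin{lemma}\label{lem:low}
Let $m\ge12$ and $k\ge1$. From the set of spines with $\gamma(\ell)\le k$ one can discard $O(\beta)$ spines so that every $z\in Y$ is the head of at most $100(k+K+u(z))$ of those that are left.
\end{lemma}

\begin{proof}
We may assume that $k\le m/10$, since a point lies on only $m$ lines. Start with all spines with $\gamma(\ell)\le k$, and repeat the following two operations for as long as they remove something.
\begin{itemize}
\item[(i)] If a point $y$ is a foot of at most $100u(y)$ current spines, remove these spines.
\item[(ii)] If a point $z$ is the head of at most $100(k+K+u(z))$ current spines, remove these spines.
\end{itemize}
Each point is used at most once, so by Lemma~\ref{lem:unstable} operation (i) removes $O(\beta)$ spines in total. These are the spines we discard. It suffices to show that the set $\cR$ remaining at the end of the process is empty.

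Suppose not. Let $y^*$ be a point that is a foot of the largest number $R$ of spines in $\cR$. Every foot $y$ of a spine in $\cR$ then has $u(y)<R/100$.

Let $z$ be the head of $r\ge1$ spines in $\cR$, so that $r>100(k+K+u(z))$. Consider the planes spanned by the $r(r-1)$ ordered pairs of these spines. At most $rk$ pairs span a perfect plane. At most $2ru(z)$ pairs include an unstable spine. Each of the other four lines of the plane passes through a foot of one of the two spines, so at most $4rR/100$ pairs give a plane in which one of these four lines is unstable. By Lemma~\ref{lem:head} there are at most $27Kr$ further pairs. Hence
\[
r\le 1+k+2u(z)+27K+0.04R\le0.28r+0.04R .
\]
In particular $r\le R$. So $R>100$, and $k+K+u(z)<R/100$ for every head $z$ of a spine in $\cR$.

Now consider the $R(R-1)$ ordered pairs of spines in $\cR$ with foot $y^*$. At most $Rk$ of them span a perfect plane, and the others satisfy (a), (b) or (c) of Lemma~\ref{lem:foot}. Writing $u^*$ for the largest value of $u$ at a head of a spine in $\cR$, we get
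\[
R-1\le k+2u^*+R/100+K\le 3R/100,
\]
a contradiction.
\end{proof}

The three points of $Y$ in a perfect plane take all three values in each of its two directions. We now pack perfect planes fractionally to find a coordinate along which $Y$ is almost balanced.

\begin{lemma}\label{lem:balance}
Suppose that $Y\neq\emptyset$, $\beta\le B|Y|$ and $m\ge\max\{B,12\}$. There is a direction $t$ such that for each $a\in\Z_3$,
\[
|\{z\in Y:z_t=a\}|\ge\Big(1-O\Big(\frac Bm\log\frac{2m}B\Big)\Big)\frac{|Y|}3 .
\]
\end{lemma}

\begin{proof}
Note that $B\ge K\ge1$, since $Y\subseteq X$. Put $L=B|Y|\log(2m/B)$. For $z\in Y$ let $p(z)=2B+u(z)$, so that $\sum_{z\in Y}p(z)=O(B|Y|)$ by Lemma~\ref{lem:unstable}. For a spine $\ell$ with head $z$ let
\[
\theta(\ell)=\min\Big\{1,\frac{p(z)}{\gamma(\ell)+1}\Big\}.
\]
Assign $\ell$ to the least $k\in\{B,2B,4B,\dots\}$ with $\gamma(\ell)\le k$. Then $\theta(\ell)\le\min\{1,2p(z)/k\}$. By Lemma~\ref{lem:low}, the sum of $\theta$ over the spines assigned to a given $k$ is at most
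\[
O(\beta)+\sum_{z\in Y}100\big(k+p(z)\big)\min\{1,2p(z)/k\}=O(B|Y|).
\]
Only $O(\log(2m/B))$ values of $k$ occur, so $\sum_\ell\theta(\ell)=O(L)$.

Name the feet of each spine $\ell$ as $y_\ell$ and $y'_\ell$, where $d(y_\ell)\ge d(y'_\ell)$, and put $\phi(\ell)=1-\gamma(\ell)/d(y_\ell)$. Let $b(\ell)$ be the number of spines $\ell'\neq \ell$ with foot $y_\ell$ that satisfy (b) of Lemma~\ref{lem:foot}. That lemma gives $d(y_\ell)-\gamma(\ell)\le1+u(z)+b(\ell)+u(y'_\ell)+K$. Using $\phi(\ell)\le1$ and~\eqref{eq:gamma}, we obtain
\[
\phi(\ell)\le\theta(\ell)+\frac{u(y'_\ell)}{d(y'_\ell)}+\frac{b(\ell)}{d(y_\ell)} .
\]
The middle terms add up to at most $\sum_yu(y)=O(\beta)$. To sum the last terms, fix a spine $\ell'$ with head $z'$ and one of its two feet $y$. It is counted in $b(\ell)$ for at most $\min\{d(y),u(z')\}$ spines $\ell$ with $y_\ell=y$, so by~\eqref{eq:gamma} the pair $(\ell',y)$ contributes at most $\theta(\ell')$. Thus
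\begin{equation}\label{eq:phi}
\sum_\ell\phi(\ell)\le3\sum_\ell\theta(\ell)+O(\beta)=O(L).
\end{equation}

Give each perfect plane $\Pi$ the weight $w(\Pi)=\min\{1/d(y):y\in\Pi\setminus Y\}$. By~\eqref{eq:gamma}, the perfect planes containing a given spine have total weight at most $1$. Let $\rho(\ell)=1/d(y'_\ell)-1/d(y_\ell)$, and note that $\gamma(\ell)\rho(\ell)\le\phi(\ell)$. The six points of $\Pi\setminus Y$ form a cycle in which consecutive points are the two feet of a spine. Hence for every spine $\ell\subset\Pi$,
\[
w(\Pi)\ge\frac1{d(y_\ell)}-\sum_{\ell'\subset\Pi}\rho(\ell').
\]
We sum this over all pairs $\ell\subset\Pi$. By (A) there are at least $m|Y|-3|\cE|$ spines, so~\eqref{eq:phi} gives
\[
6\sum_\Pi w(\Pi)\ge\sum_\ell\big(1-\phi(\ell)\big)-6\sum_\ell\gamma(\ell)\rho(\ell)\ge m|Y|-O(L).
\]

Let $w_t$ be the total weight of the perfect planes that have $t$ as a direction. The left side above equals $3\sum_tw_t$, so $3w_t\ge|Y|-O(L/m)$ for some $t$. For each $a$, every plane counted in $w_t$ contains one point $z\in Y$ with $z_t=a$. Those that contain a given $z$ all contain the line through $z$ in direction $t$, so their total weight is at most $1$. Therefore at least $w_t$ points $z\in Y$ have $z_t=a$.
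\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
For a face $\Phi$ let $\beta(\Phi)$ be $K|X\cap\Phi|$ plus the number of exceptional lines contained in $\Phi$. Call $\Phi$ \emph{active} if it meets $Y$ and $\beta(\Phi)\le2B|Y\cap\Phi|$. We refine a partition of $\Z_3^m$ into faces, starting from the partition with one part. For $r=m,m-1,\dots$, as long as $r>12B$, we split every active part of dimension $r$ into three faces along the direction given by Lemma~\ref{lem:balance}, applied to that part with $2B$ in place of $B$.

Consider the quantity $P=\sum_\Phi|Y\cap\Phi|^2/|\Phi|$, summed over the parts. When a part of dimension $r$ is split, its points in $Y$ are divided in proportions $q_0,q_1,q_2\ge(1-\eps_r)/3$, where $\eps_r\le1$ and $\eps_r=O\big((B/r)\log(r/B)\big)$. Its term in $P$ is multiplied by $3(q_0^2+q_1^2+q_2^2)\le1+2\eps_r^2$. Since $\sum_{r>12B}\eps_r^2=O(B)$, the final partition satisfies
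\[
P\le e^{O(B)}|Y|^2/3^m .
\]

The values $\beta(\Phi)$ of the parts add up to at most $\beta\le B|Y|$, so the active parts of the final partition contain at least half of $Y$. Each of them has dimension at most $12B$, and so contributes at least $3^{-12B}|Y\cap\Phi|$ to $P$. Thus $P\ge3^{-12B}|Y|/2$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:jump}}\label{sec:jump}

\paragraph{The lower bound.}
Let $|F|=2\cdot3^{n-1}+1$ and let $H_n[F]$ have maximum degree $n+j$. We use the notation $A$, $e$, $h$ of Section~\ref{sec:lines}. As $|A|<3^{n-1}$, we have $\sum_\ell e(\ell)<0$. A line $\ell$ contains $2-e(\ell)$ vertices of $F$, so
\[
-j|F|\le\sum_{v\in F}h(v)=\sum_\ell e(\ell)\big(2-e(\ell)\big)<-\sum_\ell e(\ell)^2 .
\]
Hence $j\ge1$, and in some direction, say the last, at most $j3^n/n$ lines have $e(\ell)\ne0$. We must show that $j=\Omega(\log n)$, so we may assume that $j/n$ is smaller than any fixed positive constant.

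Put $m=n-1$ and $J=9j$. For $a\in\Z_3$ let $A_a=\{z\in\Z_3^m:(z,a)\in A\}$, and let $D(z)=|\{a:z\in A_a\}|-1$. Then $\sum_zD(z)<0$. The support $X$ of $D$ is the set $X$ of Section~\ref{sec:density}, and
\begin{equation}\label{eq:sparse}
0<|X|\le\frac{3j}n\,3^m .
\end{equation}

From now on all lines are in $\Z_3^m$. Define $s$, $S$ and $Q$ as in Lemma~\ref{lem:onesided}, and let $h_a(z)=\sum_{\ell\ni z}(|A_a\cap\ell|-1)$. By~\eqref{eq:degree},
\[
h_a(z)=h(z,a)-D(z)\ge-j-2\ge-J/3 .
\]
Since $S=h_0+h_1+h_2$, we have $S\ge-J$, and Lemma~\ref{lem:onesided} gives $Q=O(J|X|)$.

If $z\in A_a$, then $z$ has $h_a(z)$ neighbours in $A_a$. So the number $\kappa(z)$ of conflicts at $z$ satisfies
\[
\kappa(z)\le\sum_{a:\,z\in A_a}h_a(z)\le S(z)+J .
\]
Let $\cE$ consist of the lines with $s(\ell)\ne0$, together with the lines containing a conflict that has an end $z$ with $z\in X$ or $\kappa(z)>2J$. If $\kappa(z)>2J$, then $\kappa(z)\le2S(z)$. As $\sum_z|S(z)|\le3Q$, we get
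\[
|\cE|\le Q+J|X|+3\sum_z|S(z)|=O(J|X|).
\]

Property (B) holds with $K=2J$. To check (A), let $\ell\notin\cE$ meet $X$. Then $s(\ell)=0$, so $\ell$ has at least two points in $X$. Every edge of $\ell$ therefore has an end in $X$, and so $\ell$ contains no conflict. The three numbers $|A_a\cap\ell|$ are thus at most $1$ and add up to $3$, which means that $\ell$ is good.

It remains to find a large set $Y$. Let $X^+$ and $X^-$ be the sets where $D$ is positive and negative. A line that meets $X^-$ and has $s(\ell)=0$ also meets $X^+$. Counting incidences between lines and points of $X^-$ gives
\[
m|X^-|\le3Q+2m|X^+| .
\]
Since $J/m$ is small, $3Q\le m|X|/2$, and hence $|X^+|\ge|X|/6$. Every point of $X^+$ lies in at least two of the sets $A_a$. After renaming these sets, $Y=A_0\cap A_1$ has at least $|X|/18$ points.

Now $\beta=2J|X|+|\cE|=O(j|Y|)$. Lemma~\ref{lem:density} and~\eqref{eq:sparse} give $e^{-O(j)}\le3j/n$, so $j=\Omega(\log n)$.

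\paragraph{The upper bound.}
We adapt the construction of~\cite{CFGS,Dong}. Partition the coordinates into at most $\lceil\sqrt n\rceil$ nonempty blocks of size at most $\lceil\sqrt n\rceil$, and let $R$ be the set of words that vanish on some block. Call a line \emph{mixed} if it meets both $R$ and its complement. If $v$ vanishes on a block, then the direction of every mixed line through $v$ belongs to that block. If $v\notin R$, then each block contains the direction of at most one mixed line through $v$. So every vertex lies on at most $\lceil\sqrt n\rceil$ mixed lines.

Let $\sigma(v)=\sum_tv_t\in\Z_3$, and let $\omega$ be a primitive cube root of unity. The sum $\sum_{v\notin R}\omega^{\sigma(v)}$ has one factor $-1$ for each block. Hence $\sum_{v\in R}\omega^{\sigma(v)}\ne0$, and the three numbers $r_a=|\{v\in R:\sigma(v)=a\}|$ are not all equal. Choose $a$ and $b$ with $r_a<r_b$, and put
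\[
A=\{v\in R:\sigma(v)=a\}\cup\{v\notin R:\sigma(v)=b\}.
\]
Then $|A|=3^{n-1}+r_a-r_b<3^{n-1}$. Every line that is not mixed has $e(\ell)=0$, so $h\ge-\lceil\sqrt n\rceil$. By~\eqref{eq:degree}, any $2\cdot3^{n-1}+1$ vertices outside $A$ induce a subgraph of maximum degree at most $n+\lceil\sqrt n\rceil$. \qed

\section{Conclusion}

We have shown that the least maximum degree of an induced subgraph of $H_n$ has an unbounded jump at density $2/3$, and that it stays away from the least average degree between the densities $2/3$ and $3/4$. The first result can also be read as a statement about domination. For $n-c\log n<k\le n$, the smallest set $A\subseteq\Z_3^n$ such that every vertex outside $A$ has at least $k$ neighbours in $A$ has exactly $3^{n-1}$ elements.

We have not determined the order of the jump, which lies between $\log n$ and $\sqrt n$. Huang's theorem suggests that the upper bound may be the truth, but the cancellation between lines with $e(\ell)=1$ and $e(\ell)=-1$ has no counterpart in the hypercube.

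One can ask the same question for words over $q\ge4$ symbols at density $1-1/q$. Our proof uses $q=3$ in inequality~\eqref{eq:three} and in the rigidity of Latin squares of order three, so that case needs a different argument.

\begin{thebibliography}{99}

\bibitem{Baber} R. Baber. Tur\'an densities of hypercubes. arXiv:1201.3587, 2012.

\bibitem{BHLL} J. Balogh, P. Hu, B. Lidick\'y and H. Liu. Upper bounds on the size of 4- and 6-cycle-free subgraphs of the hypercube. \emph{European J. Combin.}, 35:75--85, 2014.

\bibitem{CFGS} F. R. K. Chung, Z. F\"uredi, R. L. Graham and P. Seymour. On induced subgraphs of the cube. \emph{J. Combin. Theory Ser. A}, 49:180--187, 1988.

\bibitem{Dong} D. Dong. On induced subgraphs of the Hamming graph. \emph{J. Graph Theory}, 96:160--166, 2021.

\bibitem{GK} I. Garc\'{\i}a-Marco and K. Knauer. On sensitivity in bipartite Cayley graphs. \emph{J. Combin. Theory Ser. B}, 154:211--238, 2022.

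\bibitem{Huang} H. Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Ann. of Math.}, 190:949--955, 2019.

\bibitem{Popova} E. Popova. On the minimum possible maximum degree of induced subgraphs of product graphs. arXiv:2609.32903, 2026.

\bibitem{PT} A. Potechin and H. Y. Tsang. On induced subgraphs of $H(n,3)$ with maximum degree 1. Preprint, 2024.

\bibitem{Razborov} A. A. Razborov. Flag algebras. \emph{J. Symbolic Logic}, 72:1239--1282, 2007.

\bibitem{Simon} H.-U. Simon. A tight $\Omega(\log\log n)$-bound on the time for parallel RAM's to compute nondegenerated Boolean functions. In \emph{Foundations of Computation Theory}, Lecture Notes in Comput. Sci. 158, pages 439--444. Springer, 1983.

\bibitem{Tandya} V. Tandya. An induced subgraph of the Hamming graph with maximum degree 1. \emph{J. Graph Theory}, 101:311--317, 2022.

\end{thebibliography}

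\end{document}
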